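# A short proof of the Donsker–Varadhan principle for the Ginzburg–Landau equation with stable noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xiong and Xu proved a large deviation principle, uniform over all initial laws, for the occupation measure of the real Ginzburg–Landau equation driven by α-stable noise. We replace their chain of a priori estimates by one convexity inequality and a short pathwise argument. We also give short direct proofs of the irreducibility and strong Feller properties, which their proof imports from two earlier papers. As a by-product, the theorem holds for every α ∈ (0,2), with no upper bound on the polynomial decay rate of the noise coefficients.

## 1. Introduction

### The theorem

Let $H$ be the space of real mean-zero functions in $L^2(\mathbb R/\mathbb Z)$, with norm $\|\cdot\|$, and let $\Pi$ be the orthogonal projection onto $H$. Let $V=H\cap H^1$, with norm $\|u\|_V=\|\partial_\xi u\|$. The operator $A=-\partial_\xi^2$ has the orthonormal eigenbasis
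$$e_k=\sqrt2\cos 2\pi k\xi,\qquad e_{-k}=\sqrt2\sin 2\pi k\xi\qquad(k\ge1),$$
with eigenvalues $\gamma_k=4\pi^2k^2$. Consider
$$dX+AX\,dt=N(X)\,dt+dL,\qquad N(u)=u-\Pi(u^3),\qquad L_t=\sum_{k\neq0}\beta_kl_k(t)e_k,\tag{1}$$
where the $l_k$ are independent standard symmetric α-stable processes. This is the model of [1]. We use the real Fourier basis and display the projection $\Pi$, both of which are implicit when (1) is posed in $H$.

Write $P_t$ for the transition semigroup, $\mathbb P_\nu$ for the law of $X$ when $X_0\sim\nu$, and
$$\mathcal L_T=\frac1T\int_0^T\delta_{X_t}\,dt.$$
The τ-topology on the set $\mathcal M_1(H)$ of probability measures is generated by the maps $\mu\mapsto\int f\,d\mu$ with $f$ bounded and Borel. The Donsker–Varadhan rate function is
$$J(\mu)=\inf_Q\ \mathbb E^{Q}\Big[\operatorname{Ent}_{[0,1]}\big(Q(\,\cdot\mid X_s,\ s\le0)\,\big|\,\mathbb P_{X_0}\big)\Big].$$
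Here $Q$ ranges over the stationary laws on $D(\mathbb R;H)$ with marginal $\mu$, and $\operatorname{Ent}_{[0,1]}$ is relative entropy on $\sigma(X_s:0\le s\le1)$.

**Theorem.** *Let $\alpha\in(0,2)$. Assume that, for some $c,\beta>0$,*
$$\sum_{k\ne0}|k\beta_k|^\alpha<\infty\qquad\text{and}\qquad|\beta_k|\ge c\,\gamma_k^{-\beta}\ \text{ for all }k.\tag{2}$$
*Then the sets $\{J\le a\}$, $a\ge0$, are τ-compact. For every τ-open set $\mathcal O$ and every τ-closed set $\mathcal C$,*
$$\liminf_{T\to\infty}\frac1T\log\inf_{\nu\in\mathcal M_1(H)}\mathbb P_\nu(\mathcal L_T\in\mathcal O)\ge-\inf_{\mathcal O}J,$$
$$\limsup_{T\to\infty}\frac1T\log\sup_{\nu\in\mathcal M_1(H)}\mathbb P_\nu(\mathcal L_T\in\mathcal C)\le-\inf_{\mathcal C}J.$$

When $|\beta_k|\asymp\gamma_k^{-\beta}$, condition (2) says exactly that $\beta>\frac12+\frac1{2\alpha}$.

### Previous results

Wang, Xiong and Xu [1] proved the theorem when
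$$|\beta_k|\asymp\gamma_k^{-\beta},\qquad \tfrac32<\alpha<2,\qquad\tfrac12+\tfrac1{2\alpha}<\beta<\tfrac32-\tfrac1\alpha.\tag{3}$$
It appears with the same range in [2], and Wang and Xu [3] treat subordinate Brownian noise. I know of no simpler proof for (1), and of no wider range. All three papers use the following general criterion for Markov processes, and so do we.

**Wu's criterion** ([4, Theorem 2.1], for the class of all initial laws). *Consider a càdlàg Markov process on a Polish space, and assume:*

- **(R)** *For every $\lambda>0$ there is a compact set $K$ with $\sup_x\mathbb E_xe^{\lambda\tau_K}<\infty$, where $\tau_K=\inf\{t\ge1:X_t\in K\}$.*
- **(I)** *$P_t(x,O)>0$ for all $t>0$, all $x$ and all nonempty open sets $O$.*
- **(SF)** *$P_tf$ is continuous for all $t>0$ and all bounded Borel $f$.*

*Then the three conclusions of the Theorem hold.*

Wu also requires the bound in (R) for the first entrance time from time $0$. That time is at most $\tau_K$, so the requirement is automatic.

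The proof in [1] quotes (SF) from Xu [5] and (I) from [6]. Its own work is the proof of (R). This uses a maximal inequality for the stochastic convolution, an energy estimate with comparison to a Riccati equation, a smoothing estimate in fractional Sobolev spaces, moments of order $p<\alpha/4$, and an iteration with the Markov property.

### What is new

1. **A half-page proof of (R)** (Sections 2 and 3). We subtract the noise itself instead of the stochastic convolution, so that the only estimate needed is the tangent-line inequality for a convex function. We also do not bound $X$ at any fixed time. We show only that it cannot avoid a compact set for a whole unit of time. This removes the stochastic convolution, the maximal inequality, the smoothing step, the fractional spaces, the moment bounds on $X$, and the Markov iteration.

2. **Short proofs of the imported properties** (Sections 4 and 5). Property (I) follows from the same convexity inequality, without the control problem of [6]. Property (SF) follows by resizing one jump in each Fourier mode, without the truncation and the gradient estimate of [7] used in [5]. This argument removes the restrictions $\alpha>\frac32$ and $\beta<\frac32-\frac1\alpha$.

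**A reader who quotes (I) and (SF), as [1] does, has the full theorem of [1] at the end of Section 3.** Sections 4 and 5 and the appendix make the proof independent of all earlier work on (1). Apart from Wu's criterion, we use only textbook facts.

### Credit for ideas

Subtracting an additive Lévy noise is standard; see, for example, [8]. Inequality (7) below is the evolution variational inequality for convex gradient flows [9]. The use of the cubic term to forget the initial condition comes from [1], where the estimate is credited to A. Shirikyan. For Wiener noise, [2] already obtains compactness from the dissipation term. Reaching a target by finitely many jumps is the idea of the general irreducibility theorem in [10]. Shifting one jump to bound total variation was used for linear equations by F.-Y. Wang [11]. The dyadic iteration in Section 5 is in the spirit of Lebeau and Robbiano [12].

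## 2. The convexity inequality

We use the elementary bounds
$$2\pi\|u\|\le\|u\|_V,\qquad\|u\|\le\|u\|_{L^4},\qquad\|u\|_\infty^2\le\|u\|\,\|u\|_V.\tag{4}$$
For the last one, integrate $\partial_\xi(u^2)$ from a zero of $u$ along both arcs of the circle.

Define
$$\Phi(u)=\|u\|_V^2-\|u\|^2+\tfrac12\|u\|_{L^4}^4,\qquad F(u)=Au-N(u).$$
By (4), $\Phi$ is convex on $V$, is bounded on bounded subsets of $V$, and satisfies
$$\Phi(u)\ge\tfrac12\|u\|_V^2+\tfrac12\|u\|^4.\tag{5}$$
Its derivative is $2F:V\to V^*$. Convexity therefore gives
$$2\langle F(u),v-u\rangle\le\Phi(v)-\Phi(u),\qquad\langle F(u)-F(v),u-v\rangle\ge0.$$

The Lévy measure of $L$ is carried by the coordinate axes. By scaling, the integral of $1\wedge\|z\|_V^2$ against it is a constant times $\sum|k\beta_k|^\alpha$, which is finite. Hence $L$ is a Lévy process with càdlàg paths in $V$ [13, Chapter 4].

We may thus read (1) path by path. For $x\in H$ and a càdlàg path $\ell$ in $V$ with $\ell_0=0$, the equation
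$$X_t=x-\int_0^tF(X_s)\,ds+\ell_t\tag{6}$$
has a unique solution $X_t=S_t(x,\ell)$ in $L^\infty_{\rm loc}(H)\cap L^2_{\rm loc}(V)$, and $S_t(\cdot,\ell)$ is 1-Lipschitz on $H$. The process $S_t(x,L)$ is càdlàg in $H$ and Markov, and it is the mild solution considered in [1]. The appendix recalls these routine facts and the chain rule for $\|\cdot\|^2$.

Fix $s\ge0$ and $u\in V$, and let $U_t=u+L_t-L_s$. Then $X-U$ has time derivative $-F(X)$. Therefore
$$\boxed{\ \frac d{dt}\|X_t-U_t\|^2=2\langle F(X_t),U_t-X_t\rangle\le\Phi(U_t)-\Phi(X_t)\ }\tag{7}$$
for almost every $t>s$.

## 3. Proof of (R)

For $R>64$, let $K=\{u\in V:\|u\|_V^2\le6R\}$. This set is compact in $H$. Call an integer $n\ge1$ *good* if
$$\Phi(L_t-L_n)\le R\quad\text{for all }t\in[n,n+1].$$

**Lemma 1.** *If $n$ is good, then every solution visits $K$ during $[n,n+1]$.*

*Proof.* Suppose $X$ does not. On $[n,n+1]$ put
$$U_t=L_t-L_n,\qquad h=\|X-U\|^2,\qquad a=\Phi(X),\qquad b=\Phi(U).$$
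By (5), $a\ge3R\ge3b$. Hence $a-b\ge2R$, and by (5) again,
$$h^2\le8\|X\|^4+8\|U\|^4\le16(a+b)\le32(a-b).$$
So (7) gives both
$$h'\le-2R\qquad\text{and}\qquad h'\le-h^2/32.$$
Since $h(n+1)\ge0$, the first inequality forces $h\ge R$ on $[n,n+\frac12]$. On that interval the second gives $(1/h)'\ge1/32$. Thus $h(n+\frac12)\le64<R$, a contradiction. ∎

The events "$n$ is good" are independent and do not involve $x$. Each fails with probability
$$q=\mathbb P\Big(\sup_{t\le1}\Phi(L_t)>R\Big).$$
The paths of $L$ are bounded in $V$ on $[0,1]$, so $q\to0$ as $R\to\infty$. Given $\lambda$, choose $R>64$ with $q<e^{-\lambda}$. If $n_*$ is the first good integer, Lemma 1 gives $\tau_K\le n_*+1$. Therefore
$$\sup_{x\in H}\mathbb E_xe^{\lambda\tau_K}\le\sum_{n\ge1}e^{\lambda(n+1)}q^{n-1}<\infty.$$
This proves (R). With (I) and (SF) quoted from [5, 6], it proves the Theorem in the range (3). ∎

## 4. Proof of (I)

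The idea is that, by (7), $X$ follows the noise over a short time interval.

Fix $x\in H$, $T>0$, $\varepsilon>0$ and a trigonometric polynomial $y\in H$. By density, it suffices to show that $\mathbb P_x(\|X_T-y\|<3\varepsilon)>0$.

By separability, some trigonometric polynomial $u\in H$ satisfies $\mathbb P_x(\|X_{T-}-u\|<\varepsilon)>0$. By Fatou's lemma, the event
$$E_1=\{\|X_s-u\|<\varepsilon\}$$
has positive probability for all $s<T$ close enough to $T$.

Write $v=y-u=\sum_{k\in I}v_ke_k$, with $I$ finite and all $v_k\ne0$. For $s$ close enough to $T$, the event
$$E_2=\Big\{\|L_T-L_s-v\|_V<\varepsilon,\ \ \sup_{s\le t\le T}\|L_t-L_s\|_V\le\|v\|_V+\varepsilon\Big\}$$
also has positive probability. To see this, fix a positive threshold below all the numbers $\|v_ke_k\|_V$. The jumps of $L$ whose $V$-norm exceeds the threshold form a compound Poisson process. With positive probability, its jumps in $(s,T]$ consist of exactly one jump near each $v_ke_k$, with total error less than $\varepsilon/2$ in $V$. The rest of $L$ is an independent Lévy process in $V$. With probability tending to $1$ as $s\uparrow T$, it moves by less than $\varepsilon/2$ on $[s,T]$.

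The events $E_1$ and $E_2$ are independent, so $E_1\cap E_2$ has positive probability. On this event, $U_t=u+L_t-L_s$ satisfies $\|U_T-y\|<\varepsilon$, and $\Phi(U_t)\le C$ on $[s,T]$ with $C$ independent of $s$. By (7),
$$\|X_T-U_T\|^2\le\varepsilon^2+C(T-s)<4\varepsilon^2$$
for $s$ close enough to $T$. Hence $\|X_T-y\|<3\varepsilon$ on $E_1\cap E_2$. ∎

## 5. Proof of (SF)

We cancel a small difference $d$ between two initial conditions by changing the size of one jump in each mode. Over a time $\delta$, this costs $O(\delta^{-m}\|d\|)$ in total variation, and the nonlinearity leaves an error $O(\sqrt\delta\,\|d\|)$. When the step is repeated on dyadic intervals, the errors decay faster than any geometric sequence, so the costs are summable.

### One step

Let $\delta\in(0,1]$, and let $\sigma_k$ be the time of the jump of $l_k$ of largest modulus in $(\delta/2,\delta]$. For $d=\sum d_ke_k\in H$, put
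$$g^d_t=-\sum_ke^{-\gamma_k\sigma_k}d_k\,\mathbf 1_{\{t\ge\sigma_k\}}\,e_k,\qquad0\le t\le\delta.$$
Since $\sigma_k>\delta/2$, the series converges uniformly in $V$, so $g^d$ is càdlàg in $V$. It is not adapted, which is harmless because (6) is solved path by path. Let $m=1+\beta+1/\alpha$.

**Lemma 2.**

(a) *There is a constant $C_0$, independent of $\delta$ and $d$, such that for every measurable $\Psi:D([0,\delta];V)\to[-1,1]$,*
$$|\mathbb E\Psi(L+g^d)-\mathbb E\Psi(L)|\le C_0\,\delta^{-m}\|d\|.$$

(b) *If $\|d\|\le1$ and $X_t=S_t(x,L)$, then*
$$\|S_\delta(x+d,L+g^d)-X_\delta\|\le\Big(7+6\Big(\int_0^\delta\|X_t\|_\infty^4\,dt\Big)^{1/2}\Big)\sqrt\delta\,\|d\|.$$

*Proof of (a).* The process $l_k$ is determined by its jumps. Those in $(\delta/2,\delta]$ have moduli $(\kappa\delta/\Gamma_j)^{1/\alpha}$, where $\kappa=\kappa(\alpha)>0$ and $\Gamma_1<\Gamma_2<\cdots$ is a unit-rate Poisson process. Their signs and times are independent and uniform.

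The ratio $\Gamma_1/\Gamma_2$ is uniform on $(0,1)$ and independent of $(\Gamma_j)_{j\ge2}$. So the largest jump equals $\rho_k\zeta_k$, where $\rho_k=(\kappa\delta/\Gamma_2)^{1/\alpha}$ and $\zeta_k$ has density
$$p(z)=\tfrac\alpha2|z|^{-1-\alpha}\mathbf 1_{\{|z|>1\}}.$$
Moreover, $\zeta_k$ is independent of $\sigma_k$ and all the other jumps. We have $\mathbb E\rho_k^{-1}=C\delta^{-1/\alpha}$. Since the function $p$ has total variation $2\alpha$,
$$\int|p(z-b)-p(z)|\,dz\le2\alpha|b|.$$

Condition on all the $\sigma_k$ and all the other jumps. Adding $g^d$ to $L$ then translates each of the independent variables $\zeta_k$ by the constant
$$b_k=-\frac{e^{-\gamma_k\sigma_k}d_k}{\beta_k\rho_k}.$$
The total variation distance between product measures is at most the sum of the distances between their factors. Hence the difference in (a) is at most
$$2\alpha\sum_k\mathbb E|b_k|\le C\delta^{-1/\alpha}\|d\|\sum_k\gamma_k^\beta e^{-\gamma_k\delta/2}\le C_0\,\delta^{-m}\|d\|.$$
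Here we used (2), the bound $e^{-s}\le Cs^{-\beta-1}$, and $\sum\gamma_k^{-1}<\infty$.

*Proof of (b).* Let
$$w_t=\sum_ke^{-\gamma_kt}d_k\,\mathbf 1_{\{t<\sigma_k\}}\,e_k.$$
Checking one coordinate at a time gives
$$w_t=d-\int_0^tAw_s\,ds+g^d_t,\qquad w_\delta=0,\qquad\|w_t\|\le\|d\|,\qquad\int_0^\delta\|w_t\|_V^2\,dt\le\|d\|^2.$$
In particular, $\int_0^\delta\|w_t\|_\infty^4\,dt\le1$ by (4).

The remainder $r_t=S_t(x+d,L+g^d)-X_t-w_t$ satisfies $r_0=0$ and
$$r'=-\big[F(X+w+r)-F(X+w)\big]+\big[N(X+w)-N(X)\big].$$
Monotonicity of $F$ gives $(\|r\|^2)'\le2\|r\|\,\|N(X+w)-N(X)\|$. Since $|(X+w)^3-X^3|\le6(X^2+w^2)|w|$ pointwise,
$$\|r_\delta\|\le\int_0^\delta\|N(X+w)-N(X)\|\,dt\le\|d\|\int_0^\delta\big(1+6\|X\|_\infty^2+6\|w\|_\infty^2\big)\,dt.$$
The Cauchy–Schwarz inequality in $t$ gives (b). ∎

### Iteration

By the semigroup property, it suffices to prove (SF) at times $T\le1$. Fix $x\in H$ and $\varepsilon\in(0,1)$, and let $X_t=S_t(x,L)$. By (4), $\int_0^T\|X_t\|_\infty^4\,dt$ is almost surely finite. Choose $M$ so that
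$$E=\Big\{7+6\Big(\int_0^T\|X_t\|_\infty^4\,dt\Big)^{1/2}\le M\Big\}$$
has probability at least $1-\varepsilon$. For $n\ge0$, set
$$t_n=T(1-2^{-n}),\qquad\delta_n=t_{n+1}-t_n,\qquad a_n=\prod_{j<n}\big(M\sqrt{\delta_j}\big).$$
The sequence $\delta_n^{m+1}$ is geometric, whereas $a_{n+1}/a_n\to0$. So there is $\eta>0$ with
$$\eta a_n\le\varepsilon\delta_n^{m+1}\quad\text{for all }n.\tag{8}$$

Let $\|y-x\|\le\eta$, and write $L^n_t=L_{t_n+t}-L_{t_n}$ for $0\le t\le\delta_n$. Define $Y_0=y$ and, recursively,
$$D_n=(Y_n-X_{t_n})\,\mathbf 1_{\{\|Y_n-X_{t_n}\|\le\varepsilon\delta_n^{m+1}\}},\qquad Y_{n+1}=S_{\delta_n}\big(Y_n,\,L^n+g^{D_n}\big),$$
where $g^{D_n}$ is built from the jumps of $L^n$, with $\delta=\delta_n$. By induction,
$$\|Y_n-X_{t_n}\|\le\eta a_n\quad\text{on }E.\tag{9}$$
Indeed, if (9) holds for $n$, then the indicator equals $1$ on $E$ by (8), and Lemma 2(b) gives (9) for $n+1$.

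Let $f:H\to[-1,1]$ be Lipschitz, and put $f_n=P_{T-t_n}f$. The pair $(Y_n,D_n)$ is independent of $L^n$. Condition on it and apply Lemma 2(a) with $\Psi(\ell)=f_{n+1}(S_{\delta_n}(Y_n,\ell))$. Since $\|D_n\|\le\varepsilon\delta_n^{m+1}$ always, this gives
$$|\mathbb Ef_{n+1}(Y_{n+1})-\mathbb Ef_n(Y_n)|\le C_0\,\varepsilon\delta_n.$$
Summing, we get $|\mathbb Ef_n(Y_n)-P_Tf(y)|\le C_0\varepsilon$.

On the other hand, $\mathbb Ef_n(X_{t_n})=P_Tf(x)$. Also $\operatorname{Lip}f_n\le\operatorname{Lip}f$, because $S_t(\cdot,\ell)$ is 1-Lipschitz. By (9),
$$|P_Tf(y)-P_Tf(x)|\le C_0\varepsilon+2\varepsilon+\eta a_n\operatorname{Lip}f.$$
Letting $n\to\infty$ yields
$$|P_Tf(y)-P_Tf(x)|\le(C_0+2)\varepsilon\qquad\text{whenever }\|y-x\|\le\eta.$$
The number $\eta$ does not depend on $f$. By approximation in $L^1\big(P_T(x,\cdot)+P_T(y,\cdot)\big)$, the bound extends to all Borel $f:H\to[-1,1]$. This proves (SF).

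Properties (R), (I) and (SF) now hold under (2), so Wu's criterion proves the Theorem. ∎

## Appendix. Routine facts about equation (6)

**Chain rule.** If $r\in L^2(0,T;V)$ and $r'\in L^2(0,T;V^*)$, then $r\in C([0,T];H)$, and $\|r\|^2$ is absolutely continuous with derivative $2\langle r',r\rangle$ [14, Chapter III, Lemma 1.2]. By (4),
$$\|u^3\|\le\|u\|^2\|u\|_V.$$
So for $X\in L^\infty(0,T;H)\cap L^2(0,T;V)$, we have $N(X)\in L^2(0,T;H)$ and $F(X)\in L^2(0,T;V^*)$. This justifies each use of the chain rule above. It also shows that $X-\ell$ is continuous in $H$ for every solution of (6).

**Uniqueness.** By the chain rule and the monotonicity of $F$, the $H$-distance between two solutions with the same $\ell$ is nonincreasing.

**Existence.** Let $\Pi_n$ project onto the modes $|k|\le n$. The Galerkin solutions $X^n$ satisfy (7) with $U=\Pi_n\ell$. By (5), they are global and bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Hence $(X^n-\Pi_n\ell)'$ is bounded in $L^2(0,T;V^*)$.

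By the Aubin–Lions lemma [14, Chapter III, Theorem 2.1], a subsequence of $X^n$ converges to some $X$ strongly in $L^2(0,T;H)$, weakly in $L^2(0,T;V)$, and almost everywhere. The cubes $(X^n)^3$ are bounded in space-time $L^2$, so they converge weakly to $X^3$. Thus $X$ solves (6).

By uniqueness, the whole sequence converges, and the equation gives $X^n_t\to X_t$ weakly for each $t$. So $S_t$ is measurable in $(x,\ell)$. Uniqueness and the stationary independent increments of $L$ give the Markov property.

**Agreement with the mild solution.** In each Fourier coordinate, (6) is equivalent to the mild formulation, by variation of constants. The mild solution $\widetilde X$ of [1, 5] lies in $D([0,\infty);H)\cap D((0,\infty);V)$. It is therefore a solution in our sense on $[s,\infty)$ for every $s>0$. Hence $\|\widetilde X_t-X_t\|\le\|\widetilde X_s-X_s\|$ for $0<s\le t$, and the right side tends to $0$ as $s\downarrow0$.

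## References

1. R. Wang, J. Xiong, L. Xu, *Large deviation principle of occupation measure for stochastic real Ginzburg–Landau equation driven by α-stable noises*, arXiv:1510.03522.
2. R. Wang, J. Xiong, L. Xu, *Large deviation principle of occupation measures for non-linear monotone SPDEs*, arXiv:1601.06270.
3. R. Wang, L. Xu, *Asymptotics for stochastic reaction-diffusion equation driven by subordinate Brownian motions*, arXiv:1701.01204.
4. L. Wu, *Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems*, Stochastic Process. Appl. 91 (2001), 205–238.
5. L. Xu, *Ergodicity of the stochastic real Ginzburg–Landau equation driven by α-stable noises*, Stochastic Process. Appl. 123 (2013); arXiv:1205.5995.
6. R. Wang, J. Xiong, L. Xu, *Irreducibility of stochastic real Ginzburg–Landau equation driven by α-stable noises and applications*, Bernoulli 23 (2017); arXiv:1510.01904.
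7. E. Priola, J. Zabczyk, *Structural properties of semilinear SPDEs driven by cylindrical stable processes*, Probab. Theory Related Fields 149 (2011); arXiv:0810.5063.
8. B. Gess, J. M. Tölle, *Multi-valued, singular stochastic evolution inclusions*, arXiv:1112.5672.
9. H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
10. J. Wang, H. Yang, J. Zhai, T. Zhang, *Irreducibility and ergodicity of SPDEs driven by pure jump noise*, arXiv:2207.11488.
11. F.-Y. Wang, *Coupling for Ornstein–Uhlenbeck processes with jumps*, Bernoulli 17 (2011), 1136–1158.
12. G. Lebeau, L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations 20 (1995), 335–356.
13. S. Peszat, J. Zabczyk, *Stochastic Partial Differential Equations with Lévy Noise*, Cambridge University Press, 2007.
14. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
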